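\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
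\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hG}{\widehat{G}}

\begin{document}
\title{Classification of tilting-discrete mesh algebras of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, which mesh algebras $K(\ZZ\Delta)/G$ of Dynkin type are tilting-discrete. In particular, the algebra $A_{n,m}$ of Adachi and Kase is tilting-discrete if and only if $n\le4$ or $\gcd(n-1,m)=1$. In type $\bD$ an additional family appears. It is governed by symmetric algebras which we prove to be silting-discrete by lifting them to orders. We also decide silting-discreteness for $K(\ZZ\Delta)/\langle\tau^m\rangle$, except for the single algebra $A_{3,2}$.
\end{abstract}
\maketitle

\section{Introduction}

To describe the derived equivalence class of an algebra, one has to find its tilting objects, and the main tool for producing them is silting mutation \cite{AI}. An algebra $A$ is \emph{silting-discrete} (respectively, \emph{tilting-discrete}) if, for each $d$, only finitely many basic silting (respectively, tilting) objects lie between $A$ and $A[d]$. For a tilting-discrete self-injective algebra, mutation reaches every tilting object. Aihara--Mizuno \cite{AM} proved that preprojective algebras of Dynkin type are tilting-discrete.

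The two notions of discreteness agree for weakly symmetric algebras \cite{AK,AD}, but not for all self-injective algebras. Let $A_{n,m}$ be the mesh algebra of $\ZZ\bA_n/\langle\tau^m\rangle$ over an algebraically closed field $K$. Adachi--Kase \cite[Theorem 4.1]{AK} proved that $A_{n,m}$ is tilting-discrete but not silting-discrete, provided that $n,m\ge5$, $\gcd(n-1,m)=1$, $n$ is odd and $\operatorname{char}K\nmid m$. Kimura--Koshio--Kozakai--Minamoto--Mizuno \cite[Theorem 5.8]{KKKMM} extended this to even $n$. Recently, Kase \cite{Ka} settled silting-discreteness for the remaining preprojective algebras, that is, for $m=1$. The results on $m\ge2$ give sufficient conditions for tilting-discreteness in type $\bA$, and they lead to the following question.

\begin{question}
Which mesh algebras of Dynkin type are tilting-discrete, and which of these are silting-discrete?
\end{question}

We answer the first part completely. Let $\Delta$ be a simply-laced Dynkin diagram, let $G\ne1$ be a group of automorphisms of $\ZZ\Delta$ acting freely on the vertices, and put $\Lambda_G:=K(\ZZ\Delta)/G$. Let $\hG$ be the group generated by $G$ and the Nakayama permutation of $\ZZ\Delta$.

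\begin{theorem}[Theorem \ref{thm:main}]
The algebra $\Lambda_G$ is tilting-discrete if and only if one of the following conditions holds.
\begin{itemize}
\item[(a)] $\Delta=\bA_n$ with $n\le4$.
\item[(b)] $\tau\in\hG$.
\item[(c)] $\Delta=\bD_n$, and $\rho\tau\in\hG$ for an automorphism $\rho$ of $\Delta$ of order two.
\end{itemize}
\end{theorem}

For $\Lambda_{\Delta,m}:=\Lambda_{\langle\tau^m\rangle}$ this takes a numerical form. Note that $A_{n,m}=\Lambda_{\bA_n,m}$.

\begin{corollary}\label{cor:table}
The algebra $\Lambda_{\Delta,m}$ is tilting-discrete if and only if $\gcd(m,N)=1$, where
\[
\begin{array}{c|cccccc}
\Delta&\bA_n\ (n\le4)&\bA_n\ (n\ge5)&\bD_n&\bE_6&\bE_7&\bE_8\\ \hline
N&1&n-1&n-2&10&8&14.
\end{array}
\]
\end{corollary}

So for $n\ge5$ the coprimality hypothesis of \cite{AK} is necessary, and it suffices by itself. Case (b) reduces to the theorem of Aihara--Mizuno by a covering argument in the spirit of \cite{AK,KKKMM}. Case (c), which occurs for instance for $\Lambda_{\bD_5,2}$, rests instead on the following result.

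\begin{theorem}[Theorem \ref{thm:D}]
For $\Delta=\bD_n$, the algebra $\Lambda_{\langle\rho\tau\rangle}$ is symmetric and silting-discrete.
\end{theorem}

We answer the second part of the question for the algebras $\Lambda_{\Delta,m}$, with one exception.

\begin{theorem}[Theorem \ref{thm:silting}]
Let $m\ge2$ and $(\Delta,m)\neq(\bA_3,2)$. Then $\Lambda_{\Delta,m}$ is silting-discrete if and only if $\Delta$ is $\bA_1$ or $\bA_2$.
\end{theorem}

Together with \cite{Ka}, this gives the following form of the theorem of Adachi--Kase.

\begin{corollary}\label{cor:AK}
Let $(n,m)\ne(3,2)$. Then $A_{n,m}$ is tilting-discrete but not silting-discrete if and only if
\[
n=3\text{ and }m\ge3,\qquad\text{or}\qquad n=4,\qquad\text{or}\qquad n\ge5\text{ and }\gcd(n-1,m)=1.
\]
\end{corollary}

The excluded algebra $A_{3,2}$ is tilting-discrete. We have not been able to decide whether it is silting-discrete.

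\subsection*{Notation}
The field $K$ is algebraically closed, of any characteristic. Modules are finitely generated left modules. Paths and morphisms are composed from left to right. We identify a vertex $v$ with the projective module $Ae_v$, so that a path from $v$ to $v'$ is a morphism $v\to v'$. Silting objects with the same additive closure are identified.

\section{$\nu$-stable silting objects and mesh algebras}

In this section, we prepare one criterion against tilting-discreteness and one in its favour.

\subsection{Silting mutation}
Let $A$ be a finite dimensional algebra. We write $M\ge N$ if $\Hom(M,N[i])=0$ for all $i>0$. This is a partial order on the silting objects of $\Kb(\proj A)$. Let $M=X\oplus U$ be basic silting. The (left) mutation $\mu_X(M)$ is the sum of $U$ and the cone of a minimal left $\add U$-approximation of $X$. It is \emph{irreducible} if $X$ is indecomposable. For a triangle auto-equivalence $\nu$, an object $M$ is \emph{$\nu$-stable} if $\nu M\cong M$. We use the following facts.

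\begin{itemize}
\item[(S1)] The object $\mu_X(M)$ is silting, and $M>\mu_X(M)$ if $X\ne0$. The classes of the indecomposable summands of $M$ form a basis of $K_0(\proj A)$ \cite{AI}.
\item[(S2)] If $A$ is self-injective, then the tilting objects are the silting objects which are stable under the Nakayama functor \cite[Theorem A.4]{Ai}.
\item[(S3)] If $M$ and $X$ are $\nu$-stable, then so is $\mu_X(M)$. If $M>N$ are $\nu$-stable silting objects, then $M>\mu_X(M)\ge N$ for some minimal $\nu$-stable summand $X$ \cite[Propositions 2.11 and 2.15]{AK}.
\item[(S4)] The algebra $A$ is silting-discrete if and only if there are only finitely many silting objects $N$ with $M\ge N\ge M[1]$, for every silting object $M$. It suffices to test those $M$ which are obtained from $A$ by iterated irreducible mutation \cite[Theorem 2.4]{AM}.
\item[(S5)] The objects $N$ in (S4) correspond bijectively to the two-term silting objects of $\End(M)$ \cite{IJY}. A two-term silting object is determined by the classes of its indecomposable summands in $K_0$ \cite[Theorem 5.5]{AIR}.
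\item[(S6)] A two-term silting object $T$ defines the torsion class $\cT_T$ of modules $N$ with $T\ge N$ \cite{AIR}. If $\cT$ is a torsion class with $\cT_T\supsetneq\cT$, then $T$ has a two-term irreducible mutation $T'$ with $\cT_{T'}\supseteq\cT$ \cite[Theorem 3.1]{DIJ}.
\end{itemize}

\subsection{$\nu$-stable torsion classes}
In this subsection, $A$ is basic and $\nu$ is an automorphism of $A$. It acts on modules and complexes by twisting.

\begin{lemma}\label{lem:torsion}
If there are only finitely many $\nu$-stable two-term silting objects, then there are only finitely many $\nu$-stable torsion classes.
\end{lemma}
\begin{proof}
Let $\cT$ be a $\nu$-stable torsion class. Take a minimal $\nu$-stable two-term silting object $T$ with $\cT_T\supseteq\cT$. We show that $\cT_T=\cT$.

Put $\mathcal C:=\cT\cup\{A[1]\}$, so that $T\ge C$ for all $C\in\mathcal C$. Write $T=X\oplus U$, and let $X\to U'\to X^*\to X[1]$ be the triangle defining $\mu_X(T)$. For $C\in\mathcal C$, the space $\Hom(X^*,C[i])$ vanishes for $i\ge2$. For $i=1$ it is the cokernel of $\Hom(U',C)\to\Hom(X,C)$. Hence $\mu_X(T)\ge C$ if and only if every morphism $X\to C$ factors through $\add U$. This holds if and only if no indecomposable summand of $X$ occurs in the minimal right $\add T$-approximation of $C$.

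Now let $X$ be the sum of those indecomposable summands of $T$ which occur in none of these approximations, for $C\in\mathcal C$. It is $\nu$-stable, because $T$ and $\mathcal C$ are. If $\cT_T\ne\cT$, then $X\ne0$ by (S6). Then $\mu_X(T)<T$ is a $\nu$-stable two-term silting object whose torsion class contains $\cT$. This contradicts the choice of $T$.
\end{proof}

For disjoint sets $I,J$ of vertices, let $e_I,e_J$ be the corresponding idempotents and put $e:=e_I+e_J$. We denote by $\Gamma(I,J)$ the bipartite graph whose edges are the arrows from $I$ to $J$ in the Gabriel quiver of $eAe$. A double edge counts as a cycle.

\begin{proposition}\label{prop:cycle}
If $\nu$ fixes $e_I$ and $e_J$, and $\Gamma(I,J)$ contains a cycle, then $A$ has infinitely many $\nu$-stable two-term silting objects.
\end{proposition}
\begin{proof}
Put $B:=eAe$ and $H:=B/(\rad^2B+e_I(\rad B)e_I+e_J\rad B)$. Then $\nu$ acts on $H$, and $H$ is a path algebra with underlying graph $\Gamma(I,J)$. For $k\ge0$, let $\cT_k$ consist of the $A$-modules $N$ with $\Hom_B(eN,\tau_H^{-k}H)=0$. This is a $\nu$-stable torsion class.

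Let $Q$ be an indecomposable projective $H$-module in a component containing a cycle. For $l>k$, the module $\tau_H^{-l}Q$ is non-zero and has no non-zero morphism to $\tau_H^{-k}H$. Like every $B$-module, it has the form $eN$, and then $N\in\cT_k\setminus\cT_l$. So the $\cT_k$ are pairwise distinct, and Lemma \ref{lem:torsion} applies.
\end{proof}

If $A$ is self-injective, then its Nakayama functor is the twist by an automorphism permuting the $e_v$. By (S2), we conclude that $A$ is not tilting-discrete if $\Gamma(I,J)$ contains a cycle and $I,J$ are stable under the Nakayama permutation.

\subsection{Mesh algebras}
Let $\Delta$ be a simply-laced Dynkin diagram with Coxeter number $h$. Fix a proper colouring of its vertices by $\ZZ/2\ZZ$. The vertices of $\ZZ\Delta$ are the pairs $(i,x)$, where $x\in\ZZ$ is congruent to the colour of $i$. There is an arrow $(i,x)\to(j,x+1)$ whenever $i$ and $j$ are adjacent. In the mesh category $K(\ZZ\Delta)$, the sum of all paths from $(i,x)$ to $(i,x+2)$ is zero.

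By an automorphism of $\ZZ\Delta$ we mean a bijection $g\colon(i,x)\mapsto(\sigma i,x+\ell(g))$, where $\sigma$ is an automorphism of $\Delta$. We need
\[
\tau(i,x):=(i,x-2),\qquad \eta(i,x):=(\iota i,x+h-2).
\]
Here $\iota$ is the non-trivial automorphism for $\bA_n$ $(n\ge2)$, $\bD_{2l+1}$ and $\bE_6$, and the identity otherwise. Both $\tau$ and $\eta$ are central. An automorphism with $\ell(g)=0$ fixes a vertex. Hence a group $G\neq1$ acting freely is generated by one element $g$ with $\ell(g)\ne0$, and $\hG:=\langle G,\eta\rangle$ is abelian.

The orbit algebra $\Lambda_G$ is graded by path length, with top degree $h-2$. It is self-injective with Nakayama permutation $\eta$ (see \cite{BBK,AS}). After changing the signs of some arrows, $\Lambda_{\langle\tau\rangle}$ is the preprojective algebra of $\Delta$, and $\Lambda_{\bA_n,m}$ is the algebra $A_{n,m}$ of \cite{AK}.

The Nakayama functor $\nu$ and the automorphism $\eta$ agree on $K_0(\proj\Lambda_G)$. So (S1) gives:
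\begin{equation}\label{eq:eta}
\text{$\nu$ and $\eta$ permute the summands of an $\eta$-stable tilting object in the same way.}
\end{equation}

The next proposition is a variant of the comparison results in \cite[Section 4]{AK} and \cite{KKKMM}.

\begin{proposition}\label{prop:cover}
Let $g\in\hG$ with $\ell(g)\neq0$. If $\Lambda_{\langle g\rangle}$ is tilting-discrete, then so is $\Lambda_G$.
\end{proposition}
\begin{proof}
The group $G':=G\cap\langle g\rangle$ contains a non-trivial power of $\tau$. Put $A:=\Lambda_{G'}$, on which $\hG$ acts. Let $\cS$ be the set of silting objects obtained from $A$ by iterated mutation with respect to $\hG$-stable summands. Mutation commutes with automorphisms. So each $T\in\cS$ is $\hG$-stable, and $\hG$ permutes its indecomposable summands as it permutes the vertices of $A$. By \eqref{eq:eta}, (S2), (S3) and induction, each $T\in\cS$ is tilting.

For $H=G$ or $H=\langle g\rangle$, the push-down functor $F_H\colon\Kb(\proj A)\to\Kb(\proj\Lambda_H)$ satisfies
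\begin{equation}\label{eq:push}
\Hom(F_HX,F_HY)\cong\bigoplus_{\gamma\in H/G'}\Hom(X,\gamma Y).
\end{equation}
Hence $F_HT$ is tilting for $T\in\cS$. Moreover, for $\hG$-stable objects, $T\ge T'$ holds if and only if $F_HT\ge F_HT'$. Taking $H=\langle g\rangle$, we see that $\cS_d:=\{T\in\cS\mid T\ge A[d]\}$ is finite for each $d$.

Put $F:=F_G$ and let $T\in\cS$. The group $G/G'$ acts freely on the indecomposable summands of $T$. By \eqref{eq:push}, their orbits therefore correspond to the isomorphism classes of indecomposable summands of $FT$. By \eqref{eq:eta}, the $\nu$-stable summands of $FT$ correspond to the $\hG$-stable summands of $T$. Again by \eqref{eq:push}, $F$ sends left $\add U$-approximations to left $\add FU$-approximations when $U$ is $G$-stable. Thus $F\cS$ is closed under mutation with respect to $\nu$-stable summands.

Let $N$ be a tilting object with $\Lambda_G\ge N\ge\Lambda_G[d]$. The objects $T\in\cS$ with $FT\ge N$ form a non-empty subset of $\cS_d$. For a minimal one, (S3) gives $FT=N$. Hence $N$ lies in the finite set $F\cS_d$.
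\end{proof}

\section{A family of symmetric algebras of type $\bD$}

Let $\Delta=\bD_{k+1}$ with $k\ge3$, and let $\rho$ be an automorphism of $\Delta$ of order two. This section is devoted to the following theorem.

\begin{theorem}\label{thm:D}
The algebra $\Lambda_{\langle\rho\tau\rangle}$ is symmetric and silting-discrete.
\end{theorem}

We lift this algebra to an order with semisimple generic fibre, and we exhibit a class of such orders which is closed under mutation. The idea of studying tilting objects through a lift goes back to Rickard \cite{Ri}; for its use with symmetric orders, see Eisele \cite{Ei}.

\subsection{Admissible orders}
Put $\cO:=K[[t]]$ and $\cK:=K((t))$. Fix a set $P$ of $k$ elements of $t\cO$, which we call \emph{points}. For $N\subseteq P$, put $f_N:=\prod_{p\in N}(w-p)\in\cO[w]$, and write $\dot f_N$ for its derivative.

Arrange the points into three possibly empty sequences
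\[
I=(p_1,\dots,p_a),\qquad S=(s_1,\dots,s_c),\qquad J=(q_1,\dots,q_b),
\]
and consider the quiver
\[
\xymatrix@R=5mm{
&&&z_0\ar[rd]^-{\beta}\ar@<.5ex>[d]^-{x}&&&\\
u_a\ar@<-.5ex>[r]_-{y}&\cdots\ar@<-.5ex>[l]_-{x}\ar@<-.5ex>[r]_-{y}&u_1\ar@<-.5ex>[l]_-{x}\ar[ru]^-{\alpha}&\vdots\ar@<.5ex>[u]^-{y}\ar@<.5ex>[d]^-{x}&u'_1\ar[ld]^-{\gamma}\ar@<.5ex>[r]^-{x}&\cdots\ar@<.5ex>[l]^-{y}\ar@<.5ex>[r]^-{x}&u'_b.\ar@<.5ex>[l]^-{y}\\
&&&z_c\ar[lu]^-{\delta}\ar@<.5ex>[u]^-{y}&&&
}
\]
The pair $x,y$ between $u_i$ and $u_{i+1}$ has \emph{label} $p_i$. The pair between $u'_i$ and $u'_{i+1}$ has label $q_i$, and the pair between $z_{i-1}$ and $z_i$ has label $s_i$. We regard $u_{a+1}$ and $u'_{b+1}$ as zero objects, also when $a=0$ or $b=0$, and arrows incident to them as zero.

Each point has two \emph{branches}. A branch $\chi$ has a support and a sign $\varepsilon_\chi$, and we write $p_\chi$ for its point.
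\begin{itemize}
\item The point $p_i$ has a \emph{long} branch, with support $\{u_1,\dots,u_i,z_0,\dots,z_c\}$ and sign $+1$, and a \emph{short} branch, with support $\{u_1,\dots,u_i\}$ and sign $-1$.
\item The same holds for $q_i$, with $u'$ in place of $u$.
\item The branches of $s_i$ have supports $\{z_0,\dots,z_{i-1}\}$ and $\{z_i,\dots,z_c\}$, and both have sign $+1$.
\end{itemize}

\begin{definition}
Let $A$ be an $\cO$-algebra which is free of finite rank. Let $1=\sum e_v$ be a decomposition into orthogonal idempotents indexed by the vertices. We call $A$ an \emph{admissible order} of type $(I,S,J)$ if the following conditions hold.
\begin{itemize}
\item[(O1)] We have $\cK\otimes_\cO A\cong\prod_\chi\End_\cK(V_\chi)$, where $\chi$ runs over the $2k$ branches. The dimension $d_\chi(v)$ of $e_vV_\chi$ is $1$ if $v$ is in the support of $\chi$, and $0$ otherwise.
\item[(O2)] The central element $w$ which acts on each $V_\chi$ by $p_\chi$ belongs to $A$. Moreover, each arrow $v\to v'$ is represented by an element of $e_vAe_{v'}$, in such a way that
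\[
xy=w-p=yx\quad\text{for each pair with label $p$},\qquad \delta\alpha=f_J\,y^c,\qquad\beta\gamma=f_I\,x^c.
\]
Here each equation is read at the vertex where its path starts.
\item[(O3)] The form $\tr:=\sum_\chi\varepsilon_\chi\,\dot f_P(p_\chi)^{-1}\operatorname{Tr}_{V_\chi}$ maps $A$ into $\cO$.
\end{itemize}
\end{definition}

Relations can be checked on each branch separately. If a branch contains exactly one end of a pair with label $p$, then its point is $p$. So, given (O1), either of the equations $xy=w-p$ and $yx=w-p$ implies the other. The definition is also symmetric under rotating the quiver by a half-turn, which interchanges $I$ with $J$ and reverses $S$.

Put $\overline A:=A/tA$. Since $\cO$ is complete, we have $K_0(\proj A)=K_0(\proj\overline A)$. Define the \emph{rank map} $K_0(\proj\overline A)\to\ZZ^{2k}$ by $[Ae]\mapsto(\dim eV_\chi)_\chi$. By (O1), it sends indecomposable projective modules into $\{0,1\}^{2k}$.

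Theorem \ref{thm:D} follows from two propositions.

\begin{proposition}\label{prop:lift}
There is an admissible order $A$, with injective rank map, such that $\overline A$ is Morita equivalent to $\Lambda_{\langle\rho\tau\rangle}$.
\end{proposition}

\begin{proposition}\label{prop:mutation}
Let $A$ be an admissible order. Then $\overline A$ is symmetric. For each irreducible mutation $M$ of $\overline A$, there is an admissible order $B$ such that $\overline B$ is Morita equivalent to $\End(M)$. The induced isomorphism $K_0(\proj\overline B)\cong K_0(\proj\overline A)$ respects the rank maps, up to a signed permutation of the coordinates.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the two propositions, $\Lambda:=\Lambda_{\langle\rho\tau\rangle}$ is symmetric, so all its silting objects are tilting. Let $M$ be obtained from $\Lambda$ by iterated irreducible mutation. By induction, the rank map of Proposition \ref{prop:lift} sends each indecomposable summand of $M$ into $\{0,\pm1\}^{2k}$. So the classes of all such summands, for all such $M$, lie in one finite subset of $K_0(\proj\Lambda)$.

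Fix $M$. By (S5), only finitely many silting objects $N$ with $M\ge N\ge M[1]$ are obtained from $M$ by iterated irreducible mutation. Given any $N$ in this interval, take a minimal one of them above $N$. It equals $N$, by (S3) with $\nu=\mathrm{id}$. Hence the interval is finite, and (S4) gives the assertion.
\end{proof}

\subsection{Generators of admissible orders}

\begin{lemma}\label{lem:gen}
An admissible order $A$ is generated over $\cO[w]$ by the idempotents and the arrows, and it is self-dual with respect to $\tr$. In particular, $\overline A$ is symmetric.
\end{lemma}
\begin{proof}
For $N\subseteq P$, define a form on $\cO[w]/(f_N)$ by
\[
\langle g,g'\rangle_N:=\sum_{p\in N}\frac{g(p)g'(p)}{\dot f_N(p)}=\sum_{p\in P}\frac{g(p)g'(p)f_{P\setminus N}(p)}{\dot f_P(p)}.
\]
By Lagrange interpolation, this is the coefficient of $w^{|N|-1}$ in the remainder of $gg'$ modulo $f_N$. Hence the form is $\cO$-valued and perfect.

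For vertices $v,v'$, we construct full lattices in $e_vAe_{v'}$ and $e_{v'}Ae_v$ which are spanned by paths over $\cO[w]$ and are dual to each other under $\tr$. Let $N$ be the set of points having a branch which contains both $v$ and $v'$. Both spaces are annihilated by $f_N$. They vanish for $(v,v')=(u_i,u'_j)$. Up to symmetry, three cases remain.

(i) Let $(v,v')=(z_i,z_j)$ with $i\le j$. Then $N=P\setminus\{s_{i+1},\dots,s_j\}$. Put $\pi:=x^{j-i}$ and $\pi':=y^{j-i}$.

(ii) Let $(v,v')=(z_j,u_i)$. Then $N=\{p_i,\dots,p_a\}$. Put $\pi:=x^{c-j}\delta x^{i-1}$ and $\pi':=y^{i-1}\alpha x^j$.

In these two cases the spaces have rank $|N|$, and (O2) gives $\pi\pi'=f_{P\setminus N}\,e_v$. Each point has exactly one branch containing $v$, and its sign is $+1$. Thus $\tr(g\pi\cdot g'\pi')=\langle g,g'\rangle_N$, and the lattices $\cO[w]\pi$ and $\cO[w]\pi'$ are dual.

(iii) Let $(v,v')=(u_i,u_j)$ with $i\le j$. Then $N=\{p_j,\dots,p_a\}$, and the spaces have rank $2|N|$. Put $\pi:=x^{j-i}$ and $\pi':=y^{j-i}$, and let $\zeta:=y^{i-1}\alpha x^c\delta x^{i-1}$, a cycle at $u_i$. It vanishes on the short branches. By (ii), it acts as $f_{P\setminus\{p_i,\dots,p_a\}}$ on the long ones. Since long and short branches have opposite signs, we obtain
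\[
\tr(g\pi\cdot g'\pi')=0,\qquad \tr(g\zeta\pi\cdot g'\pi')=\tr(g\pi\cdot g'\pi'\zeta)=\langle g,g'\rangle_N.
\]
The remaining values $\tr(g\zeta\pi\cdot g'\pi'\zeta)$ lie in $\cO$ by (O3). So the Gram matrix is block anti-triangular and invertible over $\cO$. Hence $\cO[w]\pi+\cO[w]\zeta\pi$ and $\cO[w]\pi'+\cO[w]\pi'\zeta$ are dual.

The sum $L$ of these lattices is a self-dual lattice contained in $A$. By (O3), $A$ is contained in the dual of $L$. Therefore $A=L$.
\end{proof}

The proof shows that $\End(z_j)=\cO[w]/(f_P)$. It also shows that $\End(u_i)$ is generated over $\cO[w]$ by $\zeta$, where $\zeta^2=f_{P\setminus\{p_i,\dots,p_a\}}\zeta$. As all points lie in $t\cO$, these rings are local, except for $\End(u_1)$ when $I=P$. We call a type \emph{exceptional} if $I=P$ or $J=P$.

For a non-exceptional type, the vertices are thus the indecomposable projective modules. They are pairwise non-isomorphic, since their ranks differ. If $I=P$, then $\delta\alpha=e_{z_0}$, and so $u_1\cong z_0\oplus z'$. Here $z'$ is indecomposable and lies on exactly the short branches. The indecomposable projective modules are then $z_0,z',u_2,\dots,u_k$.

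\subsection{Proof of Proposition \ref{prop:lift}}
Take $I=P$ and $S=J=\emptyset$. Let $V_\chi$ have a basis indexed by the support of $\chi$. An arrow with both ends in this support acts on $V_\chi$ as the corresponding matrix unit, multiplied by $p_\chi-p$ if it is an arrow $y$ with label $p$. Other arrows act as zero. Let $A$ be the $\cO$-algebra generated by these elements, the idempotents and $w$. It consists of matrices over $\cO$, and (O2) holds. The $V_\chi$ are absolutely simple and pairwise non-isomorphic, so (O1) holds.

We check (O3) on $\cO[w]$-multiples of closed paths. A closed path avoiding $z_0$ has the same trace on the two branches of each point, so $\tr$ vanishes on its multiples. A closed path through $z_0$ can be rotated to start at $z_0$. By (O2), its multiples then have the form $g(w)e_{z_0}$, and $\tr(ge_{z_0})=\langle g,1\rangle_P\in\cO$. Thus $A$ is admissible. The rank vectors of $z_0,z',u_2,\dots,u_k$ are linearly independent, so the rank map is injective.

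Let $A'$ be the basic order of $A$, with vertices $z_0,z',u_2,\dots,u_k$. By (O2), $w$ can be expressed through cycles of length two. So $A'$ is generated by the arrows between $u_2,\dots,u_k$, together with the components of $x\colon u_1\to u_2$ and $y\colon u_2\to u_1$. These generators form the double quiver of $\bD_{k+1}$, with branching vertex $u_2$. Modulo $t$, the following relations hold.
\begin{itemize}
\item The paths $z_0\to u_2\to z'$ and $z'\to u_2\to z_0$ vanish.
\item We have $yx=xy$ at each $u_i$. Here $yx$ at $u_2$ is the sum of the cycles through $z_0$ and $z'$, and $xy=0$ at $u_k$.
\end{itemize}
After changing the signs of the arrows $y$ alternately, these are the mesh relations of $\ZZ\bD_{k+1}/\langle\rho\tau\rangle$. We obtain a surjection $\Lambda_{\langle\rho\tau\rangle}\to\overline{A'}$.

The algebra $\Lambda_{\langle\rho\tau\rangle}$ has the same dimension as the preprojective algebra of $\bD_{k+1}$, namely $(k+1)h(h+1)/6=k(k+1)(2k+1)/3$. Each branch of $p_i$ contains $i$ vertices of $A'$. So $A'$ has rank $2\sum_{i=1}^ki^2=k(k+1)(2k+1)/3$, and the surjection is an isomorphism. \qed

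\subsection{Proof of Proposition \ref{prop:mutation}}
The first assertion is part of Lemma \ref{lem:gen}. Fix a vertex $v$, and let $U$ be the sum of the other vertices. Two arrows $o\colon v\to v_1$ and $o'\colon v\to v_2$ start at $v$, where a target may be zero. Let $v^*$ be the cone of $(o,-o')\colon v\to v_1\oplus v_2$. Put $T:=U\oplus v^*$ and $B:=\End(T)$. We show that $B$ is admissible.

By Lemma \ref{lem:gen}, $(o,-o')$ is a left $\add U$-approximation, and it remains one modulo $t$. So the reduction $\overline T$ of $T$ is the mutation of $\overline A$ with respect to the indecomposable summands of $v$ outside $\add U$. It is tilting, because $\overline A$ is symmetric. The complex $\Hom^\bullet_A(T,T)$ consists of free $\cO$-modules, and its reduction has cohomology only in degree zero. Hence the same holds for the complex itself, $B$ is free over $\cO$, and $\overline B=\End(\overline T)$.

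Over $\cK$, the object $T$ is tilting for a split semisimple algebra. So for each $\chi$ there is exactly one $j_\chi$ with $V^*_\chi:=\Hom(T,V_\chi[j_\chi])\neq0$, and $\cK\otimes_\cO B=\prod_\chi\End(V_\chi^*)$. We have $j_\chi=1$ if the support of $\chi$ is $\{v\}$, and $j_\chi=0$ otherwise. The dimensions at vertices other than $v$ do not change, while
\begin{equation}\label{eq:rank}
d_\chi(v^*)=(-1)^{j_\chi}\bigl(d_\chi(v_1)+d_\chi(v_2)-d_\chi(v)\bigr).
\end{equation}
This gives the compatibility of the rank maps. The element $w$ acts on $V^*_\chi$ by $p_\chi$. The form $\varphi\mapsto\tr(\varphi^0)-\tr(\varphi^{-1})$ on chain maps is $\cO$-valued. Hence (O3) holds for $B$ with the signs $(-1)^{j_\chi}\varepsilon_\chi$.

It remains to identify the type of $B$ and to construct its arrows. Let $\kappa\colon v_1\to v^*$ and $\kappa'\colon v_2\to v^*$ be the canonical morphisms, so that $o\kappa=o'\kappa'$. For a vertex $u\ne v$, the morphisms $v^*\to u$ are the pairs $[g,g']$ with $og=o'g'$, where $\kappa[g,g']=g$ and $\kappa'[g,g']=g'$. New arrows carry a tilde, and the others are kept. In each case the supports and signs are read off from \eqref{eq:rank}. Up to symmetry there are four cases.

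\smallskip
\underline{Case 1}: $v$ is $u_i$ with $i\ge2$, or $z_i$ with $0<i<c$. Denote the arrows at $v$ by $x_1\colon v_1\to v$ and $y_1\colon v\to v_1$, with label $p$, and by $x_2\colon v\to v_2$ and $y_2\colon v_2\to v$, with label $q$. Thus $(o,o')=(y_1,x_2)$. No sign changes, and the supports are those of the type obtained by interchanging $p$ and $q$. Put
\[
\tilde x_1:=\kappa,\qquad\tilde y_2:=\kappa',\qquad\tilde y_1:=[w-q,\ y_2y_1],\qquad\tilde x_2:=[x_1x_2,\ w-p].
\]
Then $\tilde x_1\tilde y_1=w-q$, $\tilde y_2\tilde x_2=w-p$, $\tilde x_1\tilde x_2=x_1x_2$ and $\tilde y_2\tilde y_1=y_2y_1$. So (O2) holds.

\smallskip
\underline{Case 2}: $v=u_1$ and $(o,o')=(\alpha,x)$. The short branch of $p_1$ gets support $\{v^*\}$ and sign $+1$, and the long branch gets support $\{z_0,\dots,z_c\}$. Any other branch contains $v^*$ if and only if it contains $z_0$. So the new type is $\tilde I=(p_2,\dots,p_a)$, $\tilde S=(p_1,s_1,\dots,s_c)$, $J$, with $v^*$ as the first vertex of the middle chain. Since $\alpha\beta=0$ by (O1), we may put
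\[
\tilde y:=\kappa,\qquad\tilde\alpha:=\kappa',\qquad\tilde x:=[w-p_1,\ y\alpha],\qquad\tilde\beta:=[\beta,0],\qquad\tilde\delta:=\delta x.
\]
Then $\tilde y\tilde x=w-p_1$ and $\tilde\delta\tilde\alpha=\delta\alpha\kappa=f_Jy^c\tilde y$. As $f_{\tilde I}$ annihilates $u_2$, we also have $\tilde\beta\gamma=[f_Ix^c,0]=f_{\tilde I}\,\tilde xx^c$.

\smallskip
\underline{Case 3}: $v=z_0$, $c\ge1$ and $(o,o')=(\beta,x)$. The branches of $s_1$ get the support $\{v^*\}$, with sign $-1$, and the support $\{v^*,z_1,\dots,z_c\}$, with sign $+1$. Any other branch contains $v^*$ if and only if it contains $u'_1$. So the new type is $I$, $\tilde S=(s_2,\dots,s_c)$, $\tilde J=(s_1,q_1,\dots,q_b)$, with $v^*$ as the first vertex of the right chain. Put
\[
\tilde y:=\kappa,\qquad\tilde\beta:=\kappa',\qquad\tilde x:=[w-s_1,\ y\beta],\qquad\tilde\gamma:=[\gamma,\ f_Ix^{c-1}],\qquad\tilde\alpha:=\alpha x.
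\]
Then $\tilde y\tilde x=w-s_1$, $\tilde\beta\tilde\gamma=f_Ix^{c-1}$ and $\delta\tilde\alpha=f_Jy^cx=f_{\tilde J}\,y^{c-1}$.

\smallskip
\underline{Case 4}: $v=z_0$, $c=0$ and $(o,o')=(\delta,\beta)$. No sign changes, and $v^*$ lies on exactly the short branches. We interchange the words ``long'' and ``short'' and replace $\tr$ by $-\tr$. Then (O1) and (O3) hold for the same type. Put
\[
\tilde\alpha:=\kappa,\qquad\tilde\gamma:=\kappa',\qquad\tilde\delta:=[f_J-\alpha\delta,\ 0],\qquad\tilde\beta:=[0,\ f_I-\gamma\beta].
\]
On a formerly short branch of a point of $I$, the element $\tilde\delta\tilde\alpha$ acts by the same scalar as $\tilde\alpha\tilde\delta=f_J-\alpha\delta$, that is, as $f_J$. On a branch of a point of $J$, both $\tilde\delta\tilde\alpha$ and $f_J$ vanish. Thus $\tilde\delta\tilde\alpha=f_J$, and similarly $\tilde\beta\tilde\gamma=f_I$.

\smallskip
So $B$ is admissible in all cases. For a non-exceptional type, the objects $\overline T$ are exactly the irreducible mutations of $\overline A$. Suppose that $I=P$. Case 1 gives the mutations at $u_2,\dots,u_k$, and Case 2 gives the mutation at $z'$. In Case 4 we have $v^*\cong z'$. So this case replaces $A$ by a Morita equivalent admissible order in which $z_0$ and $z'$ have exchanged roles. Applying Case 2 to that order gives the mutation at $z_0$. \qed

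\section{Tilting-discrete mesh algebras}

We now prove the main result.

\begin{theorem}\label{thm:main}
The algebra $\Lambda_G$ is tilting-discrete if and only if one of the following conditions holds.
\begin{itemize}
\item[(a)] $\Delta=\bA_n$ with $n\le4$.
\item[(b)] $\tau\in\hG$.
\item[(c)] $\Delta=\bD_n$, and $\rho\tau\in\hG$ for an automorphism $\rho$ of $\Delta$ of order two.
\end{itemize}
Otherwise, $\Lambda_G$ has infinitely many two-term tilting objects.
\end{theorem}

For the necessity we need two lemmas. As in \cite[Proposition 4.2]{AK}, they find a Euclidean quiver in an idempotent truncation, but here the truncation can be chosen $\nu$-stable.

\begin{lemma}\label{lem:d3}
Assume that $\Delta$ is not $\bA_n$ with $n\le4$. Let $d\ge3$ satisfy $\ell(G)\subseteq d\ZZ$. Then there is $x_0\in\ZZ$ such that $\Gamma(I,J)$ contains a cycle, where $I$ and $J$ consist of the vertices $(i,x)$ of $\Lambda_G$ with $x\equiv x_0$ and $x\equiv x_0+2$ modulo $d$, respectively.
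\end{lemma}

\begin{lemma}\label{lem:d2}
Let $\Delta$ be $\bE_6$, or $\bA_n$ with $n\ge5$ odd. If $\hG=\langle\iota\tau\rangle$, then there are $\eta$-stable sets $I,J$ such that $\Gamma(I,J)$ contains a cycle.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a), the preprojective algebra of $\Delta$ is representation-finite \cite{DR}. By covering theory \cite{Ga}, so is $\Lambda_G$. A representation-finite self-injective algebra is tilting-discrete \cite[Example 2.24]{AK}. In case (b), the preprojective algebra $\Lambda_{\langle\tau\rangle}$ is tilting-discrete by \cite[Theorem 1.3]{AM}. In case (c), $\Lambda_{\langle\rho\tau\rangle}$ is tilting-discrete by Theorem \ref{thm:D}. In both cases Proposition \ref{prop:cover} applies.

Assume that (a), (b) and (c) all fail. By Proposition \ref{prop:cycle}, it suffices to find $\eta$-stable sets $I,J$ such that $\Gamma(I,J)$ contains a cycle. Write $\ell(\hG)=d\ZZ$ with $d>0$.

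If $d\ge3$, then $d$ divides $\ell(\eta)$, so the sets in Lemma \ref{lem:d3} are $\eta$-stable.

If $d=1$, then an element with $\ell=1$ interchanges the colours. This forces $\Delta=\bA_{2l}$. The square of this element is $\tau^{-1}$, which is excluded.

If $d=2$, then $\sigma\tau\in\hG$ for a colour-preserving automorphism $\sigma\ne1$ of $\Delta$. Suppose that $\sigma$ has order three. Then $\Delta=\bD_4$, and $\hG$ contains both $\tau^3$ and $\eta=\tau^{-2}$, which is excluded. So $\sigma$ has order two. As (a) and (c) fail, $\Delta$ is as in Lemma \ref{lem:d2} and $\sigma=\iota$. Since $\tau\notin\hG$, we have $\iota\notin\hG$, and hence $\hG=\langle\iota\tau\rangle$. Now Lemma \ref{lem:d2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table}]
Let $G=\langle\tau^m\rangle$. The group $\hG\cap\langle\tau\rangle$ is generated by $\tau^m$ and $\tau^{h/2-1}$ if $\iota=1$, and by $\tau^m$ and $\tau^{h-2}$ otherwise. This decides (b). If $n$ is even, then (c) cannot occur for $\bD_n$, because $\hG\subseteq\langle\tau\rangle$. For $\bD_n$ with $n$ odd, one of (b) and (c) holds if and only if $\ell(\hG)=2\ZZ$, that is, $\gcd(m,n-2)=1$.
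\end{proof}

\subsection{Proof of Lemma \ref{lem:d3}}
The residues $x_0$, $x_0+1$ and $x_0+2$ are distinct modulo $d$. So a path of length two from $I$ to $J$ has its middle vertex outside $I\cup J$. Hence the degree two part of $e_I\Lambda_Ge_J$ embeds into $\rad B/\rad^2B$, where $B$ is the truncation of $\Lambda_G$ to $I\cup J$.

Suppose that $\Delta$ has a trivalent vertex $i$, and let $(i,x_0)$ be a vertex of $\ZZ\Delta$. The three paths from $(i,x_0)$ to $(i,x_0+2)$ satisfy only one relation. So $\Gamma(I,J)$ has a double edge.

Suppose that $\Delta=\bA_n$ with $n\ge5$, with its vertices numbered consecutively, and let $(2,x_0)$ be a vertex. Each of $(2,x_0)$ and $(4,x_0)$ has a non-zero path to each of $(2,x_0+2)$ and $(4,x_0+2)$. These four vertices lie in distinct $G$-orbits. So $\Gamma(I,J)$ has a cycle of length four. \qed

\subsection{Proof of Lemma \ref{lem:d2}}
For $\bA_n$, put $i:=2$ and $r:=2$. For $\bE_6$, let $i$ be the end of a long arm and put $r:=6$. The vertices $(j,x)$ with $j\in\{i,\iota i\}$ form two $\hG$-orbits, which are interchanged by $\tau$. Let $I$ and $J$ be their images in $\Lambda_G$. Then $|I|=|J|$.

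Let $v$ be one of these vertices. By knitting with the mesh relations, the paths from $v$ to vertices of these two orbits span a space of dimension four. For $v=(j,x)$, it has a basis of paths ending at
\[
v,\qquad(j,x+r),\qquad(\iota j,x+h-2-r)=\eta(j,x-r),\qquad\eta v.
\]
As $r\equiv2\pmod4$, the second and third paths end in the orbit not containing $v$. The last one has the top degree $h-2$.

In the truncation to $I\cup J$, consider a product of two radical paths leading from $I$ to $J$. One factor has both ends in the same orbit, so it has degree $h-2$, and the product vanishes. Thus every vertex of $I$ lies on two edges of $\Gamma(I,J)$. This graph has $2|I|$ vertices and $2|I|$ edges, so it contains a cycle. \qed

\section{Silting-discreteness}

For $m=1$ the answer is known. The preprojective algebra is silting-discrete for $\bA_1$, $\bA_2$, $\bD_{2l}$, $\bE_7$ and $\bE_8$ \cite{AM,AK,AD}. It is silting-discrete for $\bA_3$ \cite[Theorem 3.1]{Ka}, and for no other diagram \cite[Theorem A.1]{Ka}. Corollary \ref{cor:AK} follows from these results, Corollary \ref{cor:table} and the next theorem.

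\begin{theorem}\label{thm:silting}
Let $m\ge2$ and $(\Delta,m)\neq(\bA_3,2)$. Then $\Lambda_{\Delta,m}$ is silting-discrete if and only if $\Delta$ is $\bA_1$ or $\bA_2$.
\end{theorem}

The case which needs a further construction is the following. For even $m$ it can also be deduced from the results of Aihara--Honma \cite{AH} on self-injective Nakayama algebras.

\begin{proposition}\label{prop:A3}
If $m\ge3$, then $A_{3,m}$ is not silting-discrete.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:silting}]
The algebra $A_{1,m}$ is semisimple. The algebra $A_{2,m}$ is a self-injective Nakayama algebra with radical square zero, so it is silting-discrete by \cite[Proposition 3.7]{AH}. Type $\bA_3$ is Proposition \ref{prop:A3}.

If a finite group acts on a bound quiver, freely on the vertices, then silting-discreteness passes to the skew group algebra \cite[Theorem 1.2]{KKKMM}. The skew group algebra of $A_{4,m}$ by $\langle\tau\rangle/\langle\tau^m\rangle$ is Morita equivalent to $A_{4,1}$, which is not silting-discrete by \cite[Theorem A.1]{Ka}. So $A_{4,m}$ is not silting-discrete.

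For all other $\Delta$, apply Lemma \ref{lem:d3} with $d=2m$ and Proposition \ref{prop:cycle} with $\nu=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A3}]
The algebra $A:=A_{3,m}$ has vertices $a_r,b_r,c_r$ for $r\in\ZZ/m\ZZ$, and arrows $c_r\to a_r\to c_{r+1}$ and $c_r\to b_r\to c_{r+1}$. Up to scalars, the non-zero paths of length at least two are
\[
a_r\to c_{r+1}\to b_{r+1},\qquad b_r\to c_{r+1}\to a_{r+1},\qquad\omega\colon c_r\to c_{r+1}.
\]
Write $A=X\oplus U$ with $X:=a_1\oplus b_1\oplus a_2\oplus b_2$. Since $m\ge3$, both $a_3$ and $b_3$ are summands of $U$. Let $T$ be obtained from $A$ by mutating twice, keeping $U$ fixed each time.

The first mutation replaces $a_1$ by the complex $Y=(a_1\to c_2)$. The morphisms from $Y$ to $U$ are the morphisms $c_2\to U$ which are annihilated by $a_1\to c_2$. Since $a_2,b_2\notin\add U$, these are the multiples of $\omega\colon c_2\to c_3$. The same applies to $b_1$. Hence $T$ has the indecomposable summands
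\[
Z_a:=(a_1\to c_2\xrightarrow{\omega}c_3),\qquad Z_b:=(b_1\to c_2\xrightarrow{\omega}c_3),
\]
with $c_3$ in degree zero. The arrows $c_3\to a_3$ and $c_3\to b_3$ are annihilated by $\omega$. They therefore give non-zero morphisms from each member of $I:=\{Z_a,Z_b\}$ to each member of $J:=\{a_3,b_3\}$.

We claim that these four morphisms are arrows of the truncation of $\End(T)$ to $I\cup J$. There is no non-zero radical morphism between members of $J$. Consider a chain map between members of $I$, and let $\lambda\in K=\End(c_3)$ be its component in degree zero. Its component in degree $-1$ is then $\lambda$ as well. For an endomorphism, the last component is also $\lambda$, so $\lambda=0$ if the endomorphism is radical. For a map between $Z_a$ and $Z_b$, we get $\lambda=0$ because $\Hom(a_1,b_1)=\Hom(b_1,a_1)=0$. A morphism from $I$ to $J$ is determined by its component in degree zero. So every product of two radical morphisms from $I$ to $J$ vanishes, which proves the claim.

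Thus $\Gamma(I,J)$ contains a cycle of length four. By Proposition \ref{prop:cycle} with $\nu=\mathrm{id}$, the algebra $\End(T)$ has infinitely many two-term silting objects. The assertion follows from (S4) and (S5).
\end{proof}

For $m=2$ we have $a_3=a_1$, and this construction breaks down. The following case is left open.

\begin{question}
Is $A_{3,2}$ silting-discrete?
\end{question}

\end{document}
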